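# A short conformal proof of the flexibility of entropies for negatively curved surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Erchenko and Katok proved that Katok's inequalities are the only restrictions on the topological and Liouville entropies of a negatively curved closed surface of given genus and area. We give a short proof using a single family $e^{2(sv+tw)}\sigma$, where $\sigma$ is hyperbolic and $v,w$ are given by one-variable integrals. The Liouville entropy is controlled by one integration by parts in the Riccati equation. The proof also shows that each admissible pair of entropies occurs in every conformal class outside a compact subset of moduli space.

## 1. Introduction

Let $M$ be a closed orientable surface of genus $G\ge2$. For a smooth negatively curved metric $g$ on $M$, let $h_{\rm top}(g)$ be the topological entropy of the geodesic flow. Let $h_L(g)$ be its entropy with respect to the Liouville probability measure. *Hyperbolic* means of constant curvature $-1$.

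### Previous results

Katok [Ka] proved that if $g$ has area $V$ and nonconstant curvature, then
$$0<h_L(g)<\sqrt{4\pi(G-1)/V}<h_{\rm top}(g).$$
Erchenko and Katok [EK] proved that every pair of numbers satisfying these inequalities occurs. To my knowledge, theirs is the only proof so far.

Their argument shrinks a closed geodesic inside a collar and replaces the rest of the surface by polyhedral metrics on a fine triangulation. It then smooths three kinds of singularities, with smooth dependence on two parameters. The Liouville entropy is bounded by cutting a typical geodesic into segments of several types and counting the segments with the ergodic theorem.

Erchenko and Katok also asked whether the conformal class can be prescribed. Barthelmé and Erchenko [BE] showed that in general it cannot: $h_{\rm top}$ is bounded on the negatively curved metrics of fixed area in a fixed conformal class. They also proved that $\inf h_L=0$ in every such class.

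### What is new

We give a short proof of the following strengthening of the Erchenko–Katok theorem.

**Theorem.** *Let $V>0$ and $a>\sqrt{4\pi(G-1)/V}>b>0$. There is $\ell_0>0$ with the following property. If a hyperbolic metric $\sigma$ on $M$ has a simple closed geodesic of length at most $\ell_0$, then there is a smooth negatively curved metric $g$, conformal to $\sigma$, with*
$$\operatorname{area}(g)=V,\qquad h_{\rm top}(g)=a,\qquad h_L(g)=b.$$

Hyperbolic metrics with arbitrarily short simple closed geodesics exist, by gluing pairs of pants. So this contains the main theorem of [EK] in full. By Mumford's compactness theorem, the conformal classes left out lie in a compact subset of moduli space. By [BE], some must be left out when $a$ is large.

The simplification has three sources.

1. **An integral inequality replaces the analysis of orbits.** Lemma 1 bounds $h_L$ in terms of the area and perimeter of a set and the total curvature outside it.
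2. **Disjoint round discs replace the triangulation.** In each disc a smooth radial function moves the curvature to the centre (Lemma 3). No singular metric appears, so nothing has to be smoothed.
3. **The two deformations are simply added.** The geodesic is also shrunk conformally (Lemma 4), and the curvature form of $e^{2u}\sigma$ is affine in $u$. So there is no gluing.

No result of [EK] or [BE] is used. I do keep three ideas from [EK]: shrinking a geodesic and counting words to raise $h_{\rm top}$, concentrating curvature near many points to lower $h_L$, and finishing with a topological argument on a rectangle. Integrating the Riccati equation over the unit tangent bundle goes back to Hopf [Ho]. The disc construction is modelled on the "Swiss cheese" construction of Einstein and Straus [ES].

## 2. Conventions and standard facts

Replacing $g$ by $c^2g$ multiplies the area by $c^2$ and divides both entropies by $c$. We may therefore assume from now on that
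$$V=4\pi(G-1)\ge4\pi,\qquad a>1>b>0 .$$
A hyperbolic metric then has area $V$, and both its entropies equal $1$.

For a metric $g$ with Gaussian curvature $K_g$, write $k_g=-K_g$. By Gauss–Bonnet, $\int_M k_g\,dA_g=V$. If $\sigma$ is hyperbolic, with Laplacian $\Delta=\operatorname{div}\operatorname{grad}$, and $g=e^{2u}\sigma$, then
$$k_g\,dA_g=(1+\Delta u)\,dA_\sigma. \tag{1}$$

We use the two classical entropy formulas for a negatively curved metric $g$.

**Manning's formula** [Ma1]. Fix $o\in M$. Then $h_{\rm top}(g)$ is the exponential growth rate, as $R\to\infty$, of the number of elements of $\pi_1(M,o)$ represented by loops of length at most $R$. In particular, for negatively curved $g,g'$ and $c>0$,
$$g\le c^2g'\quad\Longrightarrow\quad h_{\rm top}(g')\le c\,h_{\rm top}(g). \tag{2}$$

**Pesin's formula** [Pe, FrM]. Let $A$ be the area of $g$, and let $X$ generate the geodesic flow on the unit tangent bundle $SM$. Let $m$ be the Liouville measure, normalized to project to $dA_g$, so that its total mass is $A$. The geodesic curvature of the unstable horocycles is a positive continuous function $U$ on $SM$, differentiable along the flow, and
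$$XU+U^2=k_g,\qquad A\,h_L(g)=\int_{SM}U\,dm. \tag{3}$$

We also use four textbook facts.

- **Vitali's covering theorem** [He, Ch. 1]. For every $\varepsilon>0$, a closed hyperbolic surface contains finitely many disjoint embedded closed round discs, each of area at most $\varepsilon$, whose complement has area at most $\varepsilon$.
- **The collar lemma** [Bu, Ch. 4]. In a closed orientable hyperbolic surface, the neighbourhood of radius $\operatorname{arsinh}(1/\sinh(\ell/2))$ of a simple closed geodesic of length $\ell$ is an embedded cylinder.
- **Surface groups.** If $\gamma\in\pi_1(M)$ is represented by a simple closed geodesic and $\beta\notin\langle\gamma\rangle$, then $\gamma,\beta$ freely generate a free group. Indeed, $\langle\gamma\rangle$ is the centralizer of $\gamma$ [FaM, Ch. 1], so $\langle\gamma,\beta\rangle$ is nonabelian. It has infinite index, since subgroups of finite index need at least four generators. It is therefore the fundamental group of a noncompact surface, hence free of rank two, and any two generators of such a group form a basis.
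- **The Poincaré–Miranda theorem** [Mi]. Let $F_1,F_2$ be continuous functions on a rectangle. If $F_1$ has opposite signs on the left and right sides, and $F_2$ has opposite signs on the bottom and top sides, then $F_1$ and $F_2$ have a common zero.

## 3. Two consequences of the Riccati equation

The upper bound in the next lemma is the main estimate. The lower bound is due to Manning [Ma2]; we include its short proof (compare [OS]).

**Lemma 1.** *Let $g$ be negatively curved with area $A$, and let $D\subset M$ be a finite union of disjoint smooth closed discs. Then*
$$\int_M\sqrt{k_g}\,dA_g\ \le\ A\,h_L(g)\ \le\ \bigl(\sqrt A+\sqrt V\bigr)\Bigl(\operatorname{area}_gD+\operatorname{length}_g\partial D+\int_{M\setminus D}k_g\,dA_g\Bigr)^{1/2}.$$

*Proof.* Write $k=k_g$. Unmarked integrals and norms are taken over $(SM,m)$. Since $m$ is invariant, $\int Xf=0$ whenever $f$ and $Xf$ are continuous.

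Taking $f=\log U$ and using (3) gives $\int U=\int k/U$. Hence
$$\int U=\frac12\int\Bigl(U+\frac kU\Bigr)\ge\int\sqrt k,$$
which is the lower bound.

Taking $f=U$ gives $\int U^2=\int k=V$. Put $q=U/(1+U)$, so that $0<q<1$. By Cauchy–Schwarz,
$$\int U=\int q\,(1+U)\le\|q\|_2\,\|1+U\|_2\le\bigl(\sqrt A+\sqrt V\bigr)\|q\|_2 .$$
It remains to bound $\|q\|_2$. By (3),
$$Xq=\frac{k-U^2}{(1+U)^2}\le k-q^2 .$$
Let $\chi\colon M\to[0,1]$ be smooth. Multiplying by $\chi$ and using $\int X(\chi q)=0$, we get $\int\chi q^2\le\int\chi k+\int q\,X\chi$. Since $0<q<1$ and $|X\chi|\le|\nabla\chi|$, it follows that
$$\|q\|_2^2\le\int_M(1-\chi)\,dA_g+\int_M|\nabla\chi|\,dA_g+\int_M\chi k\,dA_g .$$
Take $\chi$ to be a nondecreasing function of the distance to $D$, equal to $0$ near $D$ and to $1$ at distance at least $\eta$. As $\eta\to0$, the three terms tend to $\operatorname{area}_gD$, $\operatorname{length}_g\partial D$ and $\int_{M\setminus D}k\,dA_g$. ∎

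The next lemma is well known.

**Lemma 2.** *Both entropies are continuous along any smooth finite-dimensional family of negatively curved metrics.*

*Proof.* For $h_{\rm top}$ this follows from (2).

For $h_L$, fix $T>0$. Along the orbit of $\xi\in SM$, solve $z'+z^2=k_g$ with $z(-T)=0$, and put $U_T(\xi)=z(0)$. We have $0\le z<U$ on $[-T,0]$, because $k_g>0$ and distinct solutions cannot meet. The difference $d=U-z$ satisfies $d'=-(U+z)d\le-d^2$, that is, $(1/d)'\ge1$. Thus $0<U-U_T\le1/T$, and
$$\Bigl|h_L(g)-\frac1A\int U_T\,dm\Bigr|\le\frac1T .$$
Identify the unit tangent bundles of the metrics by rescaling vectors. For fixed $T$, the quantity $A^{-1}\int U_T\,dm$ is continuous along the family, because solutions of differential equations depend continuously on parameters. So $h_L$ is a uniform limit of continuous functions. ∎

## 4. Two functions on a hyperbolic surface

In this section $\sigma$ is hyperbolic. Lengths, areas and $\Delta$ refer to $\sigma$ unless stated otherwise.

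We use coordinates $(y,\theta)$, with $\theta\in\mathbb R/\mathbb Z$, in which
$$\sigma=\frac{dy^2}{p(y)}+p(y)\,d\theta^2,\qquad dA_\sigma=dy\,d\theta .$$
They arise in two ways.

- On a round disc, let $r$ be the distance to the centre. Then $y=2\pi(\cosh r-1)$ and $p(y)=(2\pi\sinh r)^2=y^2+4\pi y$.
- Around a closed geodesic of length $\ell$, let $r$ be the signed distance to it. Then $y=\ell\sinh r$ and $p(y)=(\ell\cosh r)^2=y^2+\ell^2$.

In both cases the circle at height $y$ has length $\sqrt{p(y)}$, and a function $f=f(y)$ satisfies
$$\Delta f=(pf')'. \tag{4}$$

### Concentrating the curvature

**Lemma 3.** *For every $\delta>0$ there are $w\in C^\infty(M)$ and a finite union $D$ of disjoint smooth closed discs such that*
$$-\delta\le w\le0,\qquad \Delta w\ge-1,$$
$$\operatorname{area}D+\operatorname{length}\partial D+\int_{M\setminus D}(1+\Delta w)\,dA_\sigma\le\delta. \tag{5}$$

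*Proof.* Let $0<\varepsilon<1$ and take the discs given by Vitali's theorem. Set $w=0$ outside them.

Consider one disc $B=\{y\le\alpha\}$, of area $\alpha\le\varepsilon$. Choose a smooth function $\psi$, compactly supported in $(\alpha^4/2,\alpha)$, with
$$0\le\psi\le\alpha,\qquad \psi(\alpha^4)=\alpha-\alpha^2,\qquad\psi'\ge-1 .$$
Such a function exists: it may rise as steeply as we like, and it then has an interval of length $\alpha-\alpha^4$ in which to descend by the smaller amount $\alpha-\alpha^2$. On $B$ define
$$w(y)=-\int_y^\alpha\frac{\psi(x)}{p(x)}\,dx,\qquad D\cap B=\{y\le\alpha^4\},$$
and let $D$ be the union of these inner discs.

The function $w$ is constant near the centre of $B$ and zero near $\partial B$, so it is smooth on $M$. By (4), $\Delta w=\psi'\ge-1$ on $B$. Since $p(x)\ge4\pi x$,
$$0\le-w\le\int_{\alpha^4/2}^{\alpha}\frac{\alpha}{4\pi x}\,dx=\frac{\alpha}{4\pi}\log\frac{2}{\alpha^3}.$$
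This is at most $\delta$ for all $\alpha\le\varepsilon$ if $\varepsilon$ is small.

The contributions of $B$ to the three terms of (5) are
$$\alpha^4,\qquad \sqrt{p(\alpha^4)}\le4\alpha^2,\qquad \int_{\alpha^4}^{\alpha}(1+\psi')\,dy=\alpha^2-\alpha^4 .$$
Their sum is at most $5\alpha^2\le5\varepsilon\alpha$. The areas $\alpha$ of the discs add up to at most $V$, and the complement of the discs contributes at most $\varepsilon$. So the left side of (5) is at most $(5V+1)\varepsilon$, which is at most $\delta$ for small $\varepsilon$. ∎

### Shrinking a geodesic

The next construction, in effect, multiplies the metric in a collar by a small power of the injectivity radius. The core geodesic stays short, while the width of the collar becomes bounded independently of the length of the core.

**Lemma 4.** *Let $N\ge1$ be an integer, and suppose that $\sigma$ has a simple closed geodesic $\gamma$ of length $\ell\le1/N$. Then there is $v\in C^\infty(M)$ with*
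$$v\le0,\qquad|\Delta v|\le1,\qquad\int_M|v|\,dA_\sigma\le2,$$
*such that, for $0<\delta\le1$, every negatively curved metric $g\le e^{2\delta v}\sigma$ satisfies*
$$h_{\rm top}(g)\ge\frac{\delta}{7V}\log N .$$

*Proof.* **The function.** Fix $o\in\gamma$. Let $\Pi\colon\widehat M\to M$ be the covering associated with $\langle\gamma\rangle\subset\pi_1(M,o)$. Then $\widehat M$ is the cylinder $\mathbb R\times\mathbb R/\mathbb Z$ with $p(y)=y^2+\ell^2$, and its base point $\hat o$ lies on the core $\{y=0\}$. Since $\ell/\sinh(\ell/2)>1$ for $\ell\le1$, the collar lemma shows that $\{|y|\le1\}$ embeds in $M$.

Choose a smooth odd function $\varphi$, compactly supported in $(-1,1)$, with
$$|\varphi'|\le1,\qquad\varphi\ge0\ \text{ on }[0,1],\qquad\varphi(y)=y\ \text{ for }|y|\le\tfrac13 .$$
Define
$$v(y)=-\int_y^1\frac{\varphi(x)}{p(x)}\,dx$$
on the collar $\{|y|\le1\}\subset M$, and set $v=0$ elsewhere. On the collar, $v$ is even, nonpositive, and zero near $y=\pm1$. Thus $v$ is smooth on $M$, and $|\Delta v|\le\sup|\varphi'|\le1$ by (4). By Fubini's theorem and the bound $\varphi(x)\le x$ for $x\ge0$,
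$$\int_M|v|\,dA_\sigma=2\int_0^1\frac{x\,\varphi(x)}{x^2+\ell^2}\,dx\le2 .$$

Moreover,
$$e^{2v\circ\Pi}\le9\,p(y)\quad\text{on all of }\widehat M. \tag{6}$$
For $|y|\ge\frac13$ this holds because $v\le0$. For $|y|\le\frac13$ it holds because
$$2v(y)\le-\int_{|y|}^{1/3}\frac{2x}{x^2+\ell^2}\,dx=\log\frac{p(y)}{p(1/3)}\le\log\bigl(9p(y)\bigr).$$

**A second loop of bounded length.** Let $g\le e^{2\delta v}\sigma$; in particular $g\le\sigma$. The region $\{|y|\le V\}\subset\widehat M$ has $\sigma$-area $2V>V$. It therefore contains points $z_1\ne z_2$ with the same image in $M$.

Join $\hat o$ to $z_i$ by a path $c_i$ that first follows the core and then a line $\theta=\text{const}$. By (6), the $g$-length of $\Pi c_i$ is at most
$$\ell+\int_0^V\frac{(9p(y))^{\delta/2}}{\sqrt{p(y)}}\,dy\ \le\ 1+3^\delta\int_0^Vy^{\delta-1}\,dy\ \le\ 1+\frac{3V}{\delta}.$$
So the loop $\beta=(\Pi c_1)(\Pi c_2)^{-1}$ has $g$-length at most $2+6V/\delta$. Its lift starting at $\hat o$ is not closed, because $z_1\neq z_2$. Hence $\beta\notin\langle\gamma\rangle$.

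**Counting.** The elements $\gamma,\beta$ freely generate a free group. So for each $n$, the $N^n$ elements
$$\gamma^{j_1}\beta\,\gamma^{j_2}\beta\cdots\gamma^{j_n}\beta,\qquad 1\le j_1,\dots,j_n\le N,$$
are distinct. Since $N\ell\le1$, each is represented by a loop of $g$-length at most $n(3+6V/\delta)\le7nV/\delta$. Manning's formula now gives the claim. ∎

## 5. Proof of the theorem

Choose $\delta>0$, and then a positive integer $N$, such that
$$e^\delta<a,\qquad1-2\delta>b,\qquad4V\delta<b^2,\qquad\frac{\delta}{14V}\log N>a. \tag{7}$$
The third condition implies $\delta<1/50$. Put $\ell_0=1/N$, and let $\sigma$ be as in the theorem. Take $w$ and $D$ from Lemma 3, and $v$ from Lemma 4. Define
$$g_{s,t}=e^{2(sv+tw)}\sigma,\qquad 0\le s\le\delta,\quad0\le t\le1-2\delta .$$

These metrics are negatively curved by (1), because
$$1+s\Delta v+t\Delta w\ge1-s-t\ge\delta .$$
They satisfy $g_{s,t}\le\sigma$. Since $e^x\ge1+x$, their areas $A=A(s,t)$ satisfy
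$$V\ \ge\ A\ \ge\ V-4\delta-2\delta V\ \ge\ V/2\ >\ 4. \tag{8}$$
The rescaled metric $(V/A)\,g_{s,t}$ has area $V$, and its entropies are
$$H_{\rm top}(s,t)=\sqrt{A/V}\;h_{\rm top}(g_{s,t}),\qquad H_L(s,t)=\frac{A\,h_L(g_{s,t})}{\sqrt{AV}} .$$
Both are continuous by Lemma 2. We estimate them on the four sides of the rectangle.

**The side $s=0$.** Here $\sigma\le e^{2\delta}g_{0,t}$. By (2) and (8),
$$H_{\rm top}\le e^\delta<a .$$

**The side $s=\delta$.** Here $g_{\delta,t}\le e^{2\delta v}\sigma$, because $w\le0$. By Lemma 4 and (8),
$$H_{\rm top}\ge\frac{\delta}{14V}\log N>a .$$

**The side $t=0$.** By the lower bound in Lemma 1, together with (1) and $A\le V$,
$$H_L\ge\frac1V\int_Me^{sv}\sqrt{1+s\Delta v}\;dA_\sigma\ge\frac{1-\delta}{V}\int_M(1+sv)\,dA_\sigma\ge(1-\delta)\Bigl(1-\frac{2\delta}{V}\Bigr)\ge1-2\delta>b .$$

**The side $t=1-2\delta$.** Since $1+\Delta w\ge0$,
$$1+s\Delta v+t\Delta w=2\delta+s\Delta v+t(1+\Delta w)\le3\delta+(1+\Delta w).$$
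By (8), $(\sqrt A+\sqrt V)/\sqrt{AV}\le1$. The upper bound in Lemma 1, together with $g_{s,t}\le\sigma$, (1) and (5), therefore gives
$$H_L^2\le\operatorname{area}_\sigma D+\operatorname{length}_\sigma\partial D+\int_{M\setminus D}(1+\Delta w)\,dA_\sigma+3\delta V\le\delta+3\delta V\le4V\delta<b^2 .$$

By the Poincaré–Miranda theorem, $H_{\rm top}-a$ and $H_L-b$ have a common zero $(s,t)$. The metric $(V/A)\,g_{s,t}$ has all the required properties. ∎

## 6. A consequence for every conformal class

The side $s=0$ does not need a short geodesic. On its own it gives the following sharpening of the result $\inf h_L=0$ of [BE].

**Corollary.** *Let $\sigma$ be any hyperbolic metric on $M$, and let $0<b<1$ and $\varepsilon>0$. There is a smooth negatively curved metric $g=e^{2u}\sigma$, with the same area as $\sigma$, such that*
$$\sup|u|\le\varepsilon,\qquad h_L(g)=b,\qquad h_{\rm top}(g)\le e^\varepsilon .$$

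*Proof.* Choose $0<\delta\le\varepsilon$ with $4V\delta<b^2$, and consider $g_{0,t}=e^{2tw}\sigma$ as in Section 5. We have $H_L(0,0)=1$. The estimate for the side $t=1-2\delta$, with $s=0$, gives $H_L(0,1-2\delta)<b$. So $H_L(0,t)=b$ for some $t$.

Take $g=(V/A)\,g_{0,t}$. Since $-\delta\le tw\le0$, we have $1\le V/A\le e^{2\delta}$, and hence $\sup|u|\le\delta$. The bound on $h_{\rm top}$ follows from (2). ∎

## References

[BE] T. Barthelmé and A. Erchenko, *Geometry and entropies in a fixed conformal class on surfaces*, Ann. Inst. Fourier 71 (2021), 731–755; arXiv:1902.02896.

[Bu] P. Buser, *Geometry and Spectra of Compact Riemann Surfaces*, Birkhäuser, 1992.

[EK] A. Erchenko and A. Katok, *Flexibility of entropies for surfaces of negative curvature*, Israel J. Math. 232 (2019), 631–676; arXiv:1710.00079.

[ES] A. Einstein and E. G. Straus, *The influence of the expansion of space on the gravitation fields surrounding the individual stars*, Rev. Modern Phys. 17 (1945), 120–124.

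[FaM] B. Farb and D. Margalit, *A Primer on Mapping Class Groups*, Princeton University Press, 2012.

[FrM] A. Freire and R. Mañé, *On the entropy of the geodesic flow in manifolds without conjugate points*, Invent. Math. 69 (1982), 375–392.

[He] J. Heinonen, *Lectures on Analysis on Metric Spaces*, Springer, 2001.

[Ho] E. Hopf, *Closed surfaces without conjugate points*, Proc. Nat. Acad. Sci. USA 34 (1948), 47–51.

[Ka] A. Katok, *Entropy and closed geodesics*, Ergodic Theory Dynam. Systems 2 (1982), 339–365.

[Ma1] A. Manning, *Topological entropy for geodesic flows*, Ann. of Math. 110 (1979), 567–573.

[Ma2] A. Manning, *Curvature bounds for the entropy of the geodesic flow on a surface*, J. London Math. Soc. (2) 24 (1981), 351–357.

[Mi] C. Miranda, *Un'osservazione su un teorema di Brouwer*, Boll. Un. Mat. Ital. (2) 3 (1940), 5–7.

[OS] R. Osserman and P. Sarnak, *A new curvature invariant and entropy of geodesic flows*, Invent. Math. 77 (1984), 455–462.

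[Pe] Ya. B. Pesin, *Characteristic Lyapunov exponents and smooth ergodic theory*, Russian Math. Surveys 32:4 (1977), 55–114.
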